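\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\paths}{paths}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cP}{\mathcal{P}}

\title{The optimal cost of partial identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partial identification graph describes how a set of $k$ vectors can be told apart when only a few coordinates of each vector are inspected. Wigderson and Yehudayoff introduced these graphs for population recovery. Their work places the optimal worst-case cost between roughly $k^{\log\log k}$ and $k^{O(\log k)}$. We prove that it is $k^{\Theta(\log k/\log\log k)}$, which improves both bounds.

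The upper bound holds over every alphabet and is attained by a polynomial-time algorithm. The lower bound holds for binary vectors and is built from cover-free families. We also study the trade-off between the number of inspected coordinates and the number of paths in the graph, and we find the asymptotic value of the optimal depth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a set of $k$ vectors of the same length. A set of coordinates \emph{identifies} $v\in T$ if no other member of $T$ agrees with $v$ on all of them. Such sets are known as teaching sets in learning theory \cite{GK} and as witness sets in combinatorics \cite{KLRS}. They may have to be large: it takes $k-1$ coordinates to distinguish the zero vector from $k-1$ unit vectors.

Wigderson and Yehudayoff \cite{WY} found a useful relaxation. One assigns to each $v\in T$ a set of coordinates $S_v$, and allows other vectors, the \emph{imposters} of $v$, to agree with $v$ on $S_v$. Draw an arc from each vector to each of its imposters. If the resulting digraph $G$ is acyclic, it is called a \emph{partial identification graph}, or \emph{PID graph}. In that case a probability distribution on $T$ can be recovered from its marginals on the sets $S_v$ by solving a triangular system.

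Two parameters control this procedure. The \emph{width} of $G$ is the largest size of a set $S_v$, and estimating the marginals from noisy samples takes time exponential in it. The second parameter, $\paths(G)$, is the largest number of directed paths starting at one vertex. It bounds the factor by which errors grow when the system is solved. We combine them by setting
\[
    \cost(G)=2^{\wdt(G)}\cdot\paths(G).
\]
Our results are not sensitive to this convention; see Remark~\ref{rem:conventions}.

It is proved in \cite{WY} that every set of $k$ vectors has a PID graph whose width and depth are logarithmic in $k$, and whose cost is therefore $k^{O(\log k)}$. This gave quasi-polynomial algorithms for the population recovery problem of Dvir, Rao, Wigderson, and Yehudayoff \cite{DRWY}. The same paper shows that the method cannot do better than roughly $k^{\log\log k}$; see also the account in \cite[Section~1.1]{DST}. Faster recovery algorithms were later found by Moitra and Saks \cite{MS}, by Lovett and Zhang \cite{LZ}, and by De, Saks, and Tang \cite{DST}. These algorithms leave the framework of partial identification and, to our knowledge, the gap between the two bounds for PID graphs has remained open.

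In this paper we close that gap, up to a constant factor in the exponent. All logarithms are in base $2$. Let $c(k)$ be the least number such that every set of at most $k$ vectors has a PID graph of cost at most $c(k)$.

\begin{theorem}[{Theorem~\ref{thm:cost}}]\label{thm:main1}
As $k\to\infty$, one has
\[
    k^{\left(\frac18-o(1)\right)\frac{\log k}{\log\log k}}
    \;\leq\; c(k)\;\leq\;
    k^{\left(\frac12+o(1)\right)\frac{\log k}{\log\log k}}.
\]
\end{theorem}

The upper bound refines the argument of \cite{WY}, in which a coordinate is worth inspecting if it halves the number of imposters. We also accept coordinates that remove only a small fraction of them. This makes the graph wider but shallower.

\begin{theorem}[{Theorem~\ref{thm:upper}}]\label{thm:main2}
Let $k\geq 2$ and $0<\varepsilon<1$, and put $\delta=\log k/\log(1/\varepsilon)$. Every set of at most $k$ vectors has a PID graph $G$ with
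\[
    \wdt(G)\leq\frac{\log k}{\varepsilon},\qquad
    \dep(G)\leq\delta,\qquad
    \paths(G)\leq(\delta+1)\,k^{(\delta+1)/2}.
\]
\end{theorem}

The larger part of the gap is closed from below. We construct a layered set of binary vectors in which a typical vector along a path has $k^{\Omega(1)}$ imposters in the next layer, whichever coordinates it inspects. In a tree, such branching could last for only a bounded number of layers. We use a cover-free family to make paths merge, so that a vector retains only a short summary of each earlier branching choice.

\begin{theorem}[{Theorem~\ref{thm:lower}}]\label{thm:main3}
Let $w,R\geq 2$ and $D$ be integers with $1\leq D\leq w$ and $R\geq 9w^2\log R$. There is a set of at most $(6R)^{D+2}$ binary vectors for which every PID graph $G$ of width at most $w$ satisfies
\[
    \paths(G)\geq R^{D(D+1)/2}.
\]
\end{theorem}

These two results also describe what is gained by increasing the width. Let $p(k,w)$ be the least number such that every set of at most $k$ vectors has a PID graph $G$ of width at most $w$ with $\paths(G)\leq p(k,w)$.

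\begin{theorem}[{Theorem~\ref{thm:tradeoff}}]\label{thm:main4}
Let $w=w(k)$ be an integer with $w>\log k$ and $w=k^{o(1)}$. Then
\[
    \left(\frac14-o(1)\right)\frac{\log k}{\log w}
    \;\leq\;\frac{\log p(k,w)}{\log k}\;\leq\;
    \left(\frac12+o(1)\right)\frac{\log k}{\log(w/\log k)}.
\]
In particular, $p(k,w)=k^{\Theta(\log k/\log w)}$ if moreover $w\geq(\log k)^{1+\eta}$ for a fixed $\eta>0$.
\end{theorem}

Finally, we show in Proposition~\ref{prop:depth} that the depth bound of Theorem~\ref{thm:main2} is asymptotically exact. We do not determine the leading constant in Theorem~\ref{thm:main1}. This question and a related one are discussed in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:preliminaries}

We write $[n]=\{1,\ldots,n\}$. This section recalls the framework of \cite{WY} and fixes our conventions. The proofs in the paper are self-contained.

\subsection{Partial identification graphs}

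A \emph{population} is a nonempty finite set $T\subseteq\Sigma^n$, where the alphabet $\Sigma$ and the length $n$ are arbitrary. It is \emph{binary} if $\Sigma=\{0,1\}$. For $v\in T$ and $S\subseteq[n]$, put
\[
    C(v,S)=\{u\in T: u_i=v_i\text{ for all } i\in S\}.
\]
This set always contains $v$.

\begin{definition}
A \emph{system} on $T$ is a family $(S_v)_{v\in T}$ of subsets of $[n]$. The \emph{imposters} of $v$ are the members of $C(v,S_v)\setminus\{v\}$. The digraph $G$ of the system has vertex set $T$, and has an arc $v\to u$ whenever $u$ is an imposter of $v$. If $G$ has no directed cycle, then $G$, together with the system, is a \emph{PID graph} for $T$.
\end{definition}

For a PID graph $G$, we let $\wdt(G)=\max_v|S_v|$, and we let $\dep(G)$ be the largest number of arcs in a directed path. We let $\paths(G)$ be the maximum, over $v\in T$, of the number of directed paths starting at $v$, including the path with no arcs.

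\begin{example}
Let $T=\{0,e_1,\ldots,e_n\}\subseteq\{0,1\}^n$. The only set that identifies $0$ is $[n]$. On the other hand, the choice $S_0=\varnothing$ and $S_{e_i}=\{i\}$ gives a PID graph whose arcs are $0\to e_i$. It has width $1$ and depth $1$, and $\paths(G)=n+1$.
\end{example}

\subsection{Inversion and cost}

The following observation, on which the recovery method of \cite{WY} rests, explains why one counts paths.

\begin{lemma}\label{lem:inversion}
Let $G$ be a PID graph for $T$. Given $f\colon T\to\mathbb{R}$, put $g(v)=\sum_{u\in C(v,S_v)}f(u)$. Then
\[
    f(v)=\sum_{v=v_0\to v_1\to\cdots\to v_j}(-1)^j\,g(v_j),
\]
where the sum is over all directed paths starting at $v$.
\end{lemma}

\begin{proof}
If $A$ is the adjacency matrix of $G$, then $g=(I+A)f$. As $G$ is acyclic, $A$ is nilpotent, and so $(I+A)^{-1}=\sum_{j\geq0}(-A)^j$.
\end{proof}

When $f$ is a probability distribution, $g(v)$ is the probability of an event that depends on at most $\wdt(G)$ coordinates. If every value of $g$ is known up to an error $\alpha$, the lemma gives every value of $f$ up to an error $\alpha\cdot\paths(G)$.

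\begin{definition}
The \emph{cost} of a PID graph $G$ is $\cost(G)=2^{\wdt(G)}\paths(G)$. For integers $k\geq2$ and $w>\log k$, define
\begin{align*}
    c(k)&=\max_T\,\min_G\,\cost(G),\\
    p(k,w)&=\max_T\,\min_{\wdt(G)\leq w}\paths(G),\\
    d(k,w)&=\max_T\,\min_{\wdt(G)\leq w}\dep(G).
\end{align*}
Here $T$ ranges over the populations with at most $k$ members, and $G$ over the PID graphs for $T$.
\end{definition}

Theorem~\ref{thm:upper} below shows that these three numbers are well defined and finite.

\section{PID graphs with few paths}\label{sec:upper}

In this section we fix a population $T\subseteq\Sigma^n$ with at most $k$ members, where $k\geq 2$, and a real number $0<\varepsilon<1$.

\subsection{Stable systems}

For $v\in T$ and $S\subseteq[n]$, define the potential
\[
    \Phi(v,S)=(1+\varepsilon)^{|S|}\,|C(v,S)|.
\]
When a system is given, we abbreviate $\Phi_v=\Phi(v,S_v)$. Note that $\Phi_v\geq1$.

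\begin{definition}
A system is \emph{stable} if, for all $u,v\in T$ (possibly equal) and all $i\in[n]$,
\[
    \Phi_u\leq k
    \qquad\text{and}\qquad
    \Phi_u\leq\Phi(u,S_v\cup\{i\}).
\]
\end{definition}

\begin{lemma}\label{lem:stable-exists}
Stable systems exist. If $\varepsilon$ is rational, one can be found in time polynomial in the size of the input $(T,\varepsilon)$.
\end{lemma}

\begin{proof}
Start with $S_u=\varnothing$ for every $u$, so that $\Phi_u=|T|\leq k$. As long as there are $u,v,i$ with $\Phi(u,S_v\cup\{i\})<\Phi_u$, replace $S_u$ by $S_v\cup\{i\}$. Each replacement strictly decreases $\Phi_u$ and leaves the other potentials unchanged. The function $\Phi(u,\cdot)$ takes at most $|T|(n+1)$ values, so the process stops after at most $|T|^2(n+1)$ replacements. The final system is stable, and each step examines at most $|T|^2n$ triples.
\end{proof}

Stability forces the potential to drop by a large factor along every arc.

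\begin{lemma}\label{lem:drop}
If $v\to u$ is an arc in the digraph of a stable system, then $\Phi_u\leq\varepsilon\,\Phi_v$.
\end{lemma}

\begin{proof}
Choose $i$ with $u_i\neq v_i$, and put $S=S_v\cup\{i\}$. Since $u$ and $v$ agree on $S_v$, we have $|S|=|S_v|+1$, and both $C(u,S)$ and $C(v,S)$ are contained in $C(v,S_v)$. These two sets are disjoint, because their members differ in coordinate $i$. Applying stability to the pairs $(u,v)$ and $(v,v)$, we obtain
\[
    \Phi_u+\Phi_v
    \leq\Phi(u,S)+\Phi(v,S)
    \leq(1+\varepsilon)^{|S_v|+1}|C(v,S_v)|
    =(1+\varepsilon)\Phi_v.\qedhere
\]
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
Put $\delta=\log k/\log(1/\varepsilon)$. The digraph $G$ of any stable system on $T$ is a PID graph, and
\[
    \wdt(G)\leq\frac{\log k}{\varepsilon},\qquad
    \dep(G)\leq\delta,\qquad
    \paths(G)\leq(\delta+1)\,k^{(\delta+1)/2}.
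\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:drop} the potential strictly decreases along arcs, so $G$ is acyclic. Since $2^\varepsilon\leq1+\varepsilon$ for $0<\varepsilon<1$, we have
\[
    2^{\varepsilon|S_v|}\leq(1+\varepsilon)^{|S_v|}\leq\Phi_v\leq k,
\]
which bounds the width. If $v_0\to v_1\to\cdots\to v_j$ is a directed path, then
\begin{equation}\label{eq:along-path}
    1\leq\Phi_{v_i}\leq\varepsilon^ik=k^{1-i/\delta}
    \qquad\text{for }0\leq i\leq j.
\end{equation}
Taking $i=j$ gives $j\leq\delta$, which bounds the depth.

The out-degree of a vertex $v$ is less than $|C(v,S_v)|\leq\Phi_v$. By \eqref{eq:along-path}, the number of paths with $j$ arcs that start at a given vertex is therefore at most
\[
    \prod_{i=0}^{j-1}k^{1-i/\delta}=k^{\,j-j(j-1)/(2\delta)}.
\]
The exponent is an increasing function of the real variable $j$ on $[0,\delta]$, and its value at $j=\delta$ is $(\delta+1)/2$. Summing over the at most $\delta+1$ possible lengths completes the proof.
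\end{proof}

\section{Populations that force many paths}\label{sec:lower}

In this section the coordinates are indexed by a finite set $X$, and we identify binary vectors with subsets of $X$. Thus $u$ and $v$ agree on $S\subseteq X$ precisely when $u\cap S=v\cap S$.

\subsection{Separating families of sections}

Let $w\geq2$ and $N\geq1$, and let $X=[N]\times[2w]$. We call the sets $\{y\}\times[2w]$ the \emph{columns} of $X$. A \emph{section} is a subset of $X$ that has exactly one element in each column.

The next lemma is the standard probabilistic construction of cover-free families, or superimposed codes (see \cite{KS,EFF} for these objects), written in dual form. We include the proof because we need the sets to be sections.

\begin{lemma}\label{lem:sections}
There is a family $\cP$ of at most $\lceil8w^2\log|X|\rceil$ sections with the following property. For every $x\in X$ and every $Y\subseteq X\setminus\{x\}$ with $|Y|\leq w$, some $P\in\cP$ contains $x$ and is disjoint from $Y$.
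\end{lemma}

\begin{proof}
Fix $x$ and $Y$, and let $P$ be a uniformly random section. It contains $x$ with probability $1/(2w)$. Conditionally on this event, any other given element lies in $P$ with probability at most $1/(2w)$, so $P$ avoids $Y$ with probability at least $1/2$. Hence $P$ works for $(x,Y)$ with probability at least $1/(4w)$.

Take $m=\lceil8w^2\log|X|\rceil$ independent random sections. The probability that none of them works for $(x,Y)$ is at most $e^{-m/(4w)}<|X|^{-2w}$. There are at most $|X|^{w+1}\leq|X|^{2w}$ pairs $(x,Y)$, so the lemma follows from the union bound.
\end{proof}

\subsection{The layered population}

Fix integers $w,R\geq2$ and $D$ such that
\begin{equation}\label{eq:parameters}
    1\leq D\leq w
    \qquad\text{and}\qquad
    R\geq9w^2\log R.
\end{equation}
For $0\leq j\leq D$, put
\[
    N_j=R^{D+1-j}
    \qquad\text{and}\qquad
    X_j=[N_j]\times[2w].
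\]
These sets are nested, and we take $X=X_0$. Every section of $X$ meets $X_j$ in exactly $N_j$ elements. Let $\cP$ be a family of sections of $X$ as in Lemma~\ref{lem:sections}.

\begin{definition}\label{def:population}
For $0\leq j\leq D$, let $T_j$ be the collection of all sets of the form
\[
    P_1\cup\cdots\cup P_j\cup\{x\},
\]
where $P_1,\ldots,P_j\in\cP$ and $x\in X_j\setminus(P_1\cup\cdots\cup P_j)$. The \emph{layered population} is
\[
    T=T_0\cup T_1\cup\cdots\cup T_D.
\]
\end{definition}

In particular, $T_0$ consists of all singletons. We will not need the representation of a set in this form to be unique, nor the layers to be disjoint.

\begin{lemma}\label{lem:size}
The layered population has at most $(6R)^{D+2}$ members.
\end{lemma}

\begin{proof}
By \eqref{eq:parameters} we have $2w\leq R$, so $|X_j|\leq R^{D+2-j}$. The number $m=|\cP|$ therefore satisfies
\[
    m\leq 8w^2(D+2)\log R+1\leq9w^2(D+2)\log R\leq(D+2)R.
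\]
A member of $T_j$ is determined by an element of $X_j$ and a subfamily of $\cP$ of size at most $j$. The number of such subfamilies is
\[
    \sum_{i=0}^j\binom mi
    \leq R^j\sum_{i=0}^{m}\binom miR^{-i}
    =R^j\left(1+\frac1R\right)^m
    \leq R^je^{D+2}.
\]
Hence $|T_j|\leq(eR)^{D+2}$. There are $D+1\leq2^{D+2}$ layers, and $2e<6$.
\end{proof}

The key property of the construction is that no choice of $w$ coordinates separates a vector from the next layer.

\begin{lemma}\label{lem:imposters}
Let $0\leq j<D$, let $v\in T_j$, and let $S\subseteq X$ with $|S|\leq w$. There are at least $N_{j+1}$ sets $u\in T_{j+1}$ such that $u\supsetneq v$ and $u\cap S=v\cap S$.
\end{lemma}

\begin{proof}
Write $v=P_1\cup\cdots\cup P_j\cup\{x\}$ as in Definition~\ref{def:population}. The set $S\setminus v$ has at most $w$ elements and does not contain $x$. By Lemma~\ref{lem:sections}, there is $P_{j+1}\in\cP$ that contains $x$ and is disjoint from $S\setminus v$. Put
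\[
    U=P_1\cup\cdots\cup P_j\cup P_{j+1}=v\cup P_{j+1}.
\]
Then $U\supseteq v$ and $U\cap S=v\cap S$.

Since $U$ is a union of $j+1\leq w$ sections, it contains at most $wN_{j+1}$ of the $2wN_{j+1}$ elements of $X_{j+1}$. Consequently,
\[
    |X_{j+1}\setminus(U\cup S)|\geq w(N_{j+1}-1)\geq N_{j+1},
\]
where the last inequality uses $w\geq2$ and $N_{j+1}\geq2$. For each $x'\in X_{j+1}\setminus(U\cup S)$, the set $u=U\cup\{x'\}$ belongs to $T_{j+1}$, strictly contains $v$, and satisfies $u\cap S=U\cap S=v\cap S$. Different choices of $x'$ give different sets $u$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $w,R\geq2$ and $D$ be integers satisfying \eqref{eq:parameters}. There is a binary population with at most $(6R)^{D+2}$ members for which every PID graph $G$ of width at most $w$ satisfies
\[
    \paths(G)\geq R^{D(D+1)/2}.
\]
\end{theorem}

\begin{proof}
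Take the layered population, whose size is bounded in Lemma~\ref{lem:size}. Let $G$ be a PID graph for it of width at most $w$. By Lemma~\ref{lem:imposters} applied with $S=S_v$, every $v\in T_j$ with $j<D$ has at least $N_{j+1}$ imposters in $T_{j+1}$. Thus, for any $v_0\in T_0$, the number of paths $v_0\to v_1\to\cdots\to v_D$ with $v_j\in T_j$ for all $j$ is at least
\[
    N_1N_2\cdots N_D=R^{D+(D-1)+\cdots+1}.\qedhere
\]
\end{proof}

\begin{remark}
Each step of these paths chooses a new element $x$ from a very large set. One step later, $x$ is absorbed into a section taken from the small family $\cP$, and only that section is recorded. This is why the logarithm of the number of paths is quadratic in $D$, while the logarithm of the size of the population is linear in $D$.
\end{remark}

\section{Asymptotic consequences}\label{sec:asymptotics}

Throughout this section we write $L=\log k$, and all asymptotic notation refers to $k\to\infty$. The condition $w=k^{o(1)}$ means that $\log w=o(L)$.

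\subsection{Width versus number of paths}

\begin{theorem}\label{thm:tradeoff}
Let $w=w(k)$ be an integer with $w>L$ and $w=k^{o(1)}$. Then
\[
    \left(\frac14-o(1)\right)\frac{L^2}{\log w}
    \;\leq\;\log p(k,w)\;\leq\;
    \left(\frac12+o(1)\right)\frac{L^2}{\log(w/L)},
\]
and the lower bound is attained by binary populations. If moreover $w\geq L^{1+\eta}$ for a fixed $\eta>0$, then $p(k,w)=k^{\Theta(L/\log w)}$.
\end{theorem}

\begin{proof}
For the upper bound, apply Lemma~\ref{lem:stable-exists} and Theorem~\ref{thm:upper} with $\varepsilon=L/w$. The width is at most $w$, and $\delta=L/\log(w/L)$ tends to infinity. Hence
\[
    \log p(k,w)\leq\frac{\delta+1}{2}\,L+\log(\delta+1)
    =\left(\frac12+o(1)\right)\delta L.
\]

For the lower bound, put
\[
    R=\lceil w^2(\log w)^2\rceil
    \qquad\text{and}\qquad
    D=\left\lfloor\frac{L}{\log(6R)}\right\rfloor-2.
\]
Since $w\to\infty$, we have $\log R=(2+o(1))\log w$, and so $R\geq9w^2\log R$ for large $k$. Since $\log w=o(L)$, we have $D=(1+o(1))L/\log R\to\infty$. Also $D<L<w$. Thus \eqref{eq:parameters} holds for large $k$, and $(6R)^{D+2}\leq k$ by the choice of $D$. Theorem~\ref{thm:lower} gives
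\[
    \log p(k,w)\geq\frac{D^2}{2}\log R
    =\left(\frac12-o(1)\right)\frac{L^2}{\log R}
    =\left(\frac14-o(1)\right)\frac{L^2}{\log w}.
\]

Finally, $w\geq L^{1+\eta}$ implies $\log(w/L)\geq\frac{\eta}{1+\eta}\log w$, which proves the last assertion.
\end{proof}

\subsection{The optimal cost}

\begin{theorem}\label{thm:cost}
One has
\[
    \left(\frac18-o(1)\right)\frac{L^2}{\log L}
    \;\leq\;\log c(k)\;\leq\;
    \left(\frac12+o(1)\right)\frac{L^2}{\log L}.
\]
The lower bound is attained by binary populations. A PID graph meeting the upper bound can be computed in polynomial time.
\end{theorem}

\begin{proof}
For the upper bound, take $\varepsilon=1/\lceil L/(\log L)^2\rceil$, which is less than $1$ for large $k$. Then $\delta=(1+o(1))L/\log L$. By Lemma~\ref{lem:stable-exists} and Theorem~\ref{thm:upper}, we can compute in polynomial time a PID graph $G$ with
\[
    \wdt(G)=O\left(\frac{L^2}{(\log L)^2}\right)
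    \qquad\text{and}\qquad
    \log\paths(G)\leq\left(\frac12+o(1)\right)\frac{L^2}{\log L}.
\]
Adding these two estimates bounds $\log\cost(G)$ as claimed.

For the lower bound, take the binary population given by Theorem~\ref{thm:tradeoff} for $w=\lceil L^2\rceil$, and let $G$ be any PID graph for it. Either $\wdt(G)>L^2$, or else
\[
    \log\paths(G)\geq\left(\frac14-o(1)\right)\frac{L^2}{\log w}
    =\left(\frac18-o(1)\right)\frac{L^2}{\log L}.
\]
In both cases $\log\cost(G)$ satisfies the stated lower bound.
\end{proof}

\begin{remark}\label{rem:conventions}
Fix $a>1$. The same proof gives the same bounds for any notion of cost lying between
\[
    \max\{a^{\wdt(G)},\paths(G)\}
    \qquad\text{and}\qquad
    a^{\wdt(G)}\paths(G).
\]
One such notion is $\max_v\kappa(v)$, where $\kappa$ is defined by the recursion $\kappa(v)=a^{|S_v|}+\sum_{v\to u}\kappa(u)$. Indeed, $\kappa(v)$ is the sum of $a^{|S_{v_j}|}$ over all paths $v=v_0\to\cdots\to v_j$.
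\end{remark}

\subsection{The optimal depth}

For the depth, Hamming balls already show that Theorem~\ref{thm:upper} cannot be improved. We claim no novelty for this elementary example; the point is that it now matches the upper bound.

\begin{proposition}\label{prop:depth}
Let $w=w(k)$ be an integer with $w/L\to\infty$ and $w=k^{o(1)}$. Then
\[
    d(k,w)=(1+o(1))\,\frac{L}{\log(w/L)}.
\]
\end{proposition}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper} with $\varepsilon=L/w$.

For $r\geq1$, let $T$ consist of all subsets of $[w+r]$ with at most $r$ elements, and consider a PID graph for $T$ of width at most $w$. If $|v|<r$, then some $i\in[w+r]$ lies outside $v\cup S_v$, and $v\cup\{i\}$ is an imposter of $v$. Starting from the empty set, we obtain a path with $r$ arcs. On the other hand,
\begin{equation}\label{eq:ball}
    |T|\leq\left(\frac{e(w+r)}{r}\right)^r.
\end{equation}
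Put $t=w/L$, fix $0<\eta<1$, and take $r=\lfloor(1-\eta)L/\log t\rfloor$, which tends to infinity. Then $(w+r)/r=O(t\log t)$, so \eqref{eq:ball} gives $\log|T|\leq(1-\eta+o(1))L$. Hence $|T|\leq k$ and $d(k,w)\geq r$ for large $k$. As $\eta$ is arbitrary, the result follows.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Relationship with population recovery}

Theorem~\ref{thm:cost} measures what the partial identification method can guarantee when errors are bounded by the number of paths, as after Lemma~\ref{lem:inversion}. It is not a lower bound for the recovery problem itself, which can be solved in polynomial time for every fixed nontrivial rate of erasures or bit flips \cite{MS,DST}. In particular, counting paths ignores any cancellation in the alternating sum of Lemma~\ref{lem:inversion}.

\subsection{The leading constant}

The two exponents in Theorem~\ref{thm:cost} differ by a factor of $4$. For $w$ close to $(\log k)^2$, Lemma~\ref{lem:drop} shows that the potential drops by a factor of about $\log k$ along each arc. In the layered population, each additional layer multiplies our bound on the size by about $(\log k)^4$.

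\begin{question}
Does $\log c(k)\cdot\log\log k/(\log k)^2$ converge and, if so, to which value in $[\frac18,\frac12]$?
\end{question}

\subsection{Graphs of logarithmic width}

Our graphs of near-optimal cost have more than logarithmic width. Suppose instead that $w=\lceil C\log k\rceil$ for a constant $C>1$. Theorem~\ref{thm:tradeoff} then gives
\[
    k^{\left(\frac14-o(1)\right)\log k/\log\log k}\leq p(k,w)\leq k^{O(\log k)}.
\]
The remaining factor of $\log\log k$ in the exponent cannot be removed by reducing the depth. Indeed, taking $r$ to be a small multiple of $\log k$ in \eqref{eq:ball} shows that $d(k,w)=\Omega(\log k)$ in this range.

\begin{question}
Is there a constant $C$ such that $p(k,\lceil C\log k\rceil)=k^{O(\log k/\log\log k)}$?
\end{question}

\end{document}
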